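# Exclusion of spin glass order by local pairing superconductivity in the full Parisi solution of a single-species fermion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin glass order (SG) and local pairing superconductivity (SC) are proved never to coexist in the infinite range fermionic Ising spin glass in zero field. The proof allows for arbitrary replica symmetry breaking. It covers every temperature $T>0$, chemical potential $\mu$ and ratio $v/J$ of attractive to frustrated interaction, and every Hubbard repulsion $U\ge0$. The superconducting phase is solved exactly, and its density of local moments never exceeds $(\sqrt3-1)T/J$. Every SG–SC transition is of first order and removes at least one quarter of the moments. For an explicit attractive $U$ the two orders do coexist.

Frozen random moments and superconductivity are neighbours in the phase diagrams of strontium doped cuprates [1] and of several heavy fermion compounds. In some of these materials one species of electrons seems responsible for both. This raises the question whether one species can carry both orders at once.

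Feldmann and Oppermann [2] studied this question in a fermionic Ising spin glass with pair hopping. Their numerical analysis of the replica symmetric equations showed no coexistence and a discontinuous transition. They reached the same conclusion with one step of replica symmetry breaking (RSB) [3,4], and a related model was treated in [5]. These calculations do not decide the matter, because further RSB steps change the low energy density of states on which pairing depends. Ref. [3] also reports an unresolved instability of its saddle points at low $T$. On the rigorous side, Panchenko [6] obtained the free energy of the purely magnetic problem, which is the Ghatak–Sherrington model [7], and Lopatto [8] determined the support of the Parisi measure for two-valued spins. Neither result concerns pairing, and we know of no earlier proof of the exclusion.

In this Letter we give such a proof. It uses only the optimality conditions of the Parisi measure and assumes nothing about its shape. The decimal numbers in the proof are values of standard functions; no selfconsistent equation is solved numerically.

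The model is that of [2], with infinite range pair hopping, no single fermion hopping, and an added Hubbard term:
$$
\mathcal H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\frac vN\sum_{i,j}p_i^\dagger p_j-\mu\sum_i(n_i-1)+\frac U2\sum_i(n_i-1)^2 .\tag{1}
$$
Here $\sigma=n_\uparrow-n_\downarrow$, $n=n_\uparrow+n_\downarrow$, $p=a_\uparrow a_\downarrow$ and $v>0$. The $J_{ij}$ are independent centred Gaussians of variance $J^2/N$, and we set $J=1$. The moment density $\rho=N^{-1}\sum\sigma_i^2$ is the $\tilde q$ of [2]. We abbreviate
$$
x=1-\rho,\quad b=\beta\rho,\quad k=\beta^2\rho,\quad \xi=\beta\sqrt x,\quad S=-x\ln x-\rho\ln\frac\rho2\le\ln3 .
$$

As shown below, the exact free energy is
$$
-\beta f=\max_{\rho,\ \Delta\ge0}\Big[F(\rho)+xD-\frac{\beta\Delta^2}{v}\Big],\qquad D=\ln(2\cosh h)-\frac{\beta U}2,\tag{2}
$$
with $h=\beta\sqrt{\mu^2+\Delta^2}$. The continuous function $F(\rho)$ is the limit of $N^{-1}\ln\sum\exp(\beta\sum J_{ij}\sigma_i\sigma_j)$, the sum running over $\sigma\in\{0,\pm1\}^N$ with density in a slowly shrinking window around $\rho$. By Theorem 1 of [6], $F$ is the infimum of
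$$
P(\zeta,d)=\Phi(0,0)-xd-\frac{\beta^2}2\int_0^\rho t\,\zeta(t)\,dt\tag{3}
$$
over real $d$ and distribution functions $\zeta$ of probability measures on $[0,\rho]$, where
$$
\partial_t\Phi=-\tfrac12\beta^2\big[\partial_y^2\Phi+\zeta(\partial_y\Phi)^2\big],\qquad \Phi(\rho,y)=\ln(e^d+2\cosh y).\tag{4}
$$
The Edwards–Anderson parameter $q$ is the largest point in the support of a minimizing measure. We call a maximizer of (2) a state. It is superconducting if $\Delta>0$ and glassy if $q>0$.

Our results are as follows. In i)–iii), $U\ge0$ and $T>0$, $\mu$, $v$ are arbitrary.

**i)** No state is both superconducting and glassy. In terms of $\Pi=N^{-2}\sum p_i^\dagger p_j$ and the overlap $R=N^{-1}\sum\sigma_i^{(1)}\sigma_i^{(2)}$ of two replicas, $\mathbb E\langle\Pi^{(1)}R^2\rangle\to0$ as $N\to\infty$, even on first order lines.

**ii)** Every superconducting state has $F=S+b^2/4$ and obeys
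$$
\frac x\rho=e^{-(k+\beta U)/2}\cosh h,\qquad 2h=\beta vx\tanh h,\qquad \beta^2\le\frac2\rho-\frac1{1-\rho}.\tag{5}
$$
In particular $\rho\le(\sqrt3-1)T$.

**iii)** A superconducting and a glassy state at the same temperature satisfy $\rho_{SC}<\frac34\rho_{SG}$, even if their $\mu,v,U$ differ. Since $\partial f/\partial U=x/2$, every SG–SC transition is of first order.

**iv)** The condition on $U$ cannot be dropped. For $\mu=0$, $U=-1.6$ and sufficiently small $v$, every state is both superconducting and glassy at low enough $T$.

To obtain (2), note that all $\sigma_i$ commute with $\mathcal H$. The $Nx$ nonmagnetic sites carry Anderson pseudospins [9]. Let their total have length $NM/2$ and third component $NM_z/2$, and put $M_\perp^2=M^2-M_z^2$. Then $\Pi=M_\perp^2/4+O(1/N)$. The multiplicity is $\exp[Nx\,s(M/x)+O(\ln N)]$, where $s(m)=\inf_h[\ln(2\cosh h)-hm]$.

There are only $O(N^3)$ such sectors, so by Gaussian concentration the largest exponent dominates. Writing $vM_\perp^2/4=\max_\Delta(\Delta M_\perp-\Delta^2/v)$ and maximizing over $(M_\perp,M_z)$ gives (2). The Gibbs weight concentrates near the maximizers, where $\Pi\to(\Delta/v)^2$.

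The optimality conditions for (3) come from the control representation of Auffinger and Chen [10]. With $w$ a Brownian motion, Itô's formula applied to (4) gives
$$
\Phi(0,0)=\max_\psi\mathbb E\Big[\Phi\Big(\rho,\ \beta w_\rho+\beta^2\!\int_0^\rho\!\zeta\psi\,dt\Big)-\frac{\beta^2}2\int_0^\rho\!\zeta\psi^2dt\Big],\tag{6}
$$
the maximum being over adapted $|\psi_t|\le1$. It is attained at $m_t=\partial_y\Phi(t,X_t)$, where $dX=\beta^2\zeta m_t\,dt+\beta\,dw$ and $X_0=0$. The function $\Phi$ is even and convex in $y$.

Draw $\sigma=0,\pm1$ with weights $e^d,e^{\pm X_\rho}$, so that $m_t=\mathbb E(\sigma|X_t)$, and let $\Gamma(t)=\mathbb Em_t^2$. Linearizing (4) yields
$$
\delta P=[\mathrm{Prob}(\sigma=0)-x]\,\delta d+\tfrac12\beta^2\int_0^\rho(\Gamma-t)\,\delta\zeta\,dt .
$$
For $0<\rho<1$ a minimizer exists by compactness. It has $\mathrm{Prob}(\sigma=0)=x$, and its measure is carried by the minima of $\int_t^\rho(\Gamma-t')dt'$. Since $\Gamma(\rho)<\rho$, it follows that $q<\rho$ and
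$$
\Gamma(q)=q,\qquad \int_t^q(\Gamma(t')-t')\,dt'\ge0\quad(0\le t\le q).\tag{7}
$$

The function $\ln(e^d+2\cosh y)$ is strictly convex in $(d,y)$. By (6), all minimizers therefore share one value $d(\rho)$, which is then continuous in $\rho$. Moving the endpoint to $\rho+\epsilon\ge q$ and $d$ to $d+\beta^2\epsilon/2$ gives
$$
F(\rho+\epsilon)\le F(\rho)+\epsilon d+\beta^2\epsilon^2/4 .
$$
Both signs of $\epsilon$ are allowed, because $\rho-q=\mathbb E\,\mathrm{Var}(\sigma|X_q)$ is locally bounded away from zero. Hence $F'=d$. This slope tends to $-\infty$ as $\rho\to1$, by (8) below, while Jensen's bound $F\ge S$ has infinite slope at $\rho=0$. Every state thus has $0<\rho<1$ and $d=D$. We write $D$ for $d$ from now on.

We first show that freezing forces $D$ to be large. By the formulas of Girsanov and Itô, the law of $X$ on $[0,q]$ has density $\exp[\Phi(q,X_q)-\int_{[0,q]}\Phi(t,X_t)d\zeta(t)]$ relative to that of $\beta w$. Put $c=\beta^2(\rho-q)/2$ and $W=e^{D-c}/2$. Then $X_q$ has density proportional to $(W+\cosh y)g(y)$.

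The probability density $g$ is a Gaussian of variance $\beta^2q$ multiplied by a Brownian bridge average of $\exp(-\int\Phi\,d\zeta)$. This average is even, and it is log-concave by Prékopa's theorem on marginals [11]. Hence $g$ is log-concave and $r\equiv\langle\cosh y\rangle_g\le e^{\beta^2q/2}$. Define
$$
\theta=\frac q\rho,\quad \ell=\ln r,\quad z=1-\frac1r,\quad K=D-\ln\frac{2x}\rho,\quad B=\Big\langle\frac{W\cosh y+1}{W+\cosh y}\Big\rangle_g .
$$
Given $X_q=y$, the spin vanishes with probability $W/(W+\cosh y)$ and has mean $\sinh y/(W+\cosh y)$. The optimality conditions and the bound on $r$ become
$$
W=\frac{rx}\rho,\qquad 1-\theta=\frac Br,\qquad K=\ell+\frac k2(1-\theta),\qquad k\theta\ge2\ell .\tag{8}
$$

Let $q>0$. If $W\le1$, then $x<1/2$ and the integrand of $B$ is convex in $\cosh y$. Jensen's inequality gives $1-\theta\ge x+\rho/r^2$, so $\theta<2\rho\ell\le b^2\theta$. Minimizing the resulting bound on $K$ over $r$, we find
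$$
b>1,\qquad K\ge\tfrac12kx+\tfrac12+\ln b\qquad(W\le1).\tag{9}
$$

If $W>1$, the integrand is concave in $\cosh y$. Compare $g$ with the density proportional to $e^{-|y|/\sqrt z}$, which has the same $\langle\cosh y\rangle$. By log-concavity, $g$ is the larger one on a single interval of $|y|$. Subtracting the chord over this interval shows that the exponential density gives the smaller $B$.

The integrand equals $1+(W-1)(\cosh y-1)/(W+\cosh y)$. We use $\cosh y-1\ge y^2/2$ and then the Cauchy–Schwarz inequality, with the exponential moments $\langle y^2\rangle=2z$ and $\langle y^4\rangle=24z^2$. Together with (8), minimized over $r$, this gives
$$
B\ge1+\frac{(W-1)z}{W+1+6z},\qquad D\ge1+\ln(B\xi^2),\qquad k\ge\frac{2\ell}z>2\qquad(W>1).\tag{10}
$$

For $x\ge1/2$ put $\eta=(3-6\rho)/(3+2\rho)\in[0,1]$. The inequality $(W-1)/(W+1+6z)\ge\eta$ is equivalent to
$$
(2+4z-6z^2)(3+2\rho)\le8+8\rho(5z-6z^2),
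$$
which is linear in $\rho$ and holds at $\rho=0$ and $\rho=1/2$. Therefore
$$
\theta\le z(1-\eta+\eta z),\qquad \ell/\theta\ge1+\eta\qquad(x\ge\tfrac12).\tag{11}
$$
The second bound follows from $\ell\ge\max(z+z^2/2,\,2z^2)$, since $(1+\eta)(1-\eta+\eta z)$ is at most $1+z/2$ for $z\le2/3$ and at most $2z$ otherwise. Altogether, at any $\rho$, $q>0$ requires
$$
b>1\ \text{ if }x\le\tfrac12,\qquad k\ge2(1+\eta)\ \text{ if }x\ge\tfrac12 .\tag{12}
$$

We also need three bounds on $F$, and the elementary fact that $F/\beta$ does not increase with $\beta$. The first bound follows Comets [12]. Jensen's inequality, applied to the random eigenbasis of $J_{ij}$, compares $F$ with the spherical model [13] at inverse temperature $b$:
$$
F\le S+\varphi(b),\qquad \varphi(b)=\begin{cases}b^2/4,&b\le1,\\ b-\frac34-\frac12\ln b,&b\ge1.\end{cases}\tag{13}
$$
Here $\varphi\le b^2/4$, $\varphi$ is convex in $\ln b$, and $S+\varphi\le b$ for $b\ge2.01$.

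The second bound is replica symmetric. At $k=64$, insert in (3) a single atom at $\beta^2t=56$ and $e^d=2e^4\cosh y_0$. With $Z$ a standard Gaussian,
$$
F\le\mathbb E\ln\big(2\cosh y_0+2\cosh(\sqrt{56}Z)\big)-xy_0+\rho/4 .
$$
The function $\ln(2\cosh y_0+2\cosh y)-\max(y_0,|y|)$ is positive and has integral $\pi^2/3$. Choose $y_0=\sqrt{56}\,\gamma$ with $\mathrm{Prob}(|Z|<\gamma)=x$. The quantity $\mathbb E\max(\gamma,|Z|)-x\gamma$ equals $\sqrt{2/\pi}$ at $x=0$, and its $x$-derivative is $-\gamma\le-x\sqrt{\pi/2}$. Thus
$$
F\le\sqrt k\,\big(0.7996-x/32-0.586x^2\big)\qquad(k\ge64).\tag{14}
$$

The third is a lower bound from a trial martingale, an idea taken from [14]. Let $w'$ be a Brownian motion, and set $\sigma=\mathrm{sgn}\,w_1'$ if $|w_1'|>\gamma$ and $\sigma=0$ otherwise. The second moment $\Gamma_0(u)$ of $\mathbb E(\sigma|w_u')$ has derivative
$$
\Gamma_0'(u)=\frac{e^{-\gamma^2/(1+u)}+e^{-\gamma^2/(1-u)}}{\pi\sqrt{1-u^2}} .
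$$
In (6) take $t=\Gamma_0(u)$, $dw=\sqrt{\Gamma_0'}\,dw'$ and $\psi_t=\mathbb E(\sigma|w'_u)$, and use $\Phi(\rho,y)\ge\sigma y+(1-\sigma^2)d$. Since $\mathbb E\psi_t^2=t$, both $\zeta$ and $d$ cancel from (3):
$$
F(\rho)\ge\beta\sqrt{\frac2\pi}\,e^{-\gamma^2/2}\int_0^1\sqrt{\Gamma_0'}\,du .\tag{15}
$$
For $\gamma=0$ the Euler integral $\int_0^1(1-u^2)^{-1/4}du=1.19814\ldots$ gives $F(1)\ge\beta e_0$ with $e_0=0.7627$.

We next show that superconductivity forces $D$ to be small. Let $\Delta>0$ and $U\ge0$, and write $\alpha=h\coth h$ and $D_0=\ln(2\cosh h)\ge D$. Stationarity in $\Delta$ gives $2/(\beta v)=x/\alpha$. Compare the state in (2) with any $h'\ge h$, using $F\ge S$ for the competitor and optimizing its density. The result is
$$
F-\rho D\ge\ln(2+2\cosh h')-D_0-\frac{x}{2\alpha}(h'^2-h^2).\tag{16}
$$
We draw three consequences:
$$
\rho K\le\varphi(b)+0.212,\tag{17}
$$
$$
D\le\frac{2xF}{1-x^2},\tag{18}
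$$
$$
F-\rho D\ge\frac1{2x}-1\qquad(x\le\tfrac12).\tag{19}
$$

For (17), the function $C(y)=1+\cosh\sqrt y$ obeys $C(y+t)\ge2.2\,tC'(y)$ for $y,t\ge0$. To see this, compare Taylor coefficients in $y$. Put $u=t/4$ for $n=0$ and $u=t/(4n+2)$ for $n\ge1$. The first four terms of the series, and $u^2\ge3u-9/4$, give
$$
\frac{C^{(n)}(t)}{t\,C^{(n+1)}(0)}\ge\frac1u+1+\frac{3u}{10}+\frac{3u^2}{70}\ge1+2\sqrt{\frac37}-\frac{27}{280}>2.2 .
$$
With $h'^2=h^2+2\alpha/x$, (16) then reads $F-\rho D\ge\ln(2.2/x)-1$. Now (13) and the identity $S-\rho D=-\ln x-\rho K$ give (17).

For (18) it suffices to bound the right side of (16) from below by $D_0\rho^2/(2x)$. If $x\ge1/2$, the choice $h'=h/x$ gives at least $h\rho^2/(2x)+D_0-h$, which is enough.

If $x\le1/2$, the choice $h'=\alpha/x$ gives at least $\alpha/(2x)+\frac x2h\tanh h-D_0$. We therefore need $\alpha+x^2h\tanh h\ge(1+x^2)D_0$. Since $h\tanh h\le D_0$, the worst case is $x=1/2$, namely $4\alpha+h\tanh h\ge5D_0$. For $h\ge5/6$ its left side is at least $5h+6he^{-2h}\ge5D_0$. For $h\le5/6$ it is at least $4+1.9h^2\ge5\ln2+\frac52h^2\ge5D_0$. This also shows $\alpha\ge D_0$, and with $\alpha\ge1$ we get (19).

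Comparison with $\rho=1$ in (2) gives $F+xD\ge\beta e_0$. Combined with (18), this yields
$$
F\ge\beta e_0\,\frac{1-x^2}{1+x^2}.\tag{20}
$$

To prove i), suppose that a state has $\Delta>0$ and $q>0$. We reach a contradiction in each of three cases.

**(a) $W\le1$.** By (9), $\rho K-\varphi\ge\omega(b)$, where
$$
\omega(b)=\tfrac54-b+\tfrac32\ln b+x\big(\tfrac12b^2-\tfrac12-\ln b\big),\qquad\omega(1)=\tfrac14 .
$$
For $\frac15\le x\le\frac12$ we have $\omega'=xb+(\frac32-x)/b-1\ge0$. For $1\le b\le2.01$ the first three terms alone are at least $1/4$, and the last is nonnegative. Both contradict (17). Hence $x<1/5$, $b>2.01$ and $F\le b$.

Put $Y=2\beta x\ge4x$. Then (9) reads $D\ge bY/4+\frac12+\ln Y$, and (19) gives
$$
Y-1\ge2xD-x/\rho\ge x\big(Y-\tfrac14+2\ln Y\big).
$$
If $Y\le1$, then $2x\ln Y\ge\frac12Y\ln Y\ge\frac12(Y-1)$. This would imply $Y-1\ge2x(Y-\frac14)$, which is impossible for $Y\le1$ and $0<x<1/5$. So $Y>1$.

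It follows that $D>Y$. This is immediate if $b\ge4$. If $b<4$, then $Y<2$ and $\frac12+\ln Y>Y/2$. But (18) gives $D\le Y/(1+x)$, a contradiction.

In the other two cases $W>1$, and $x\le1/2$ then implies $b>2.01$. Indeed, by (10), $\rho K-\varphi\ge\rho[1+\ln(k/2)]-\varphi$. This expression is concave in $\ln\beta$, at least $1/4$ at $k=2$, and at least $0.28$ at $b=2.01$. The range between is excluded by (17). From (13) and (18) we then have
$$
D\le\frac{2\sqrt x}{1+x}\,\frac Fb\,\xi\le\xi\qquad(x\le\tfrac12).\tag{21}
$$

**(b) $W>1$ and $x\le1/3$.** We have $D=c+\ln(2W)$ and $c\ge\xi^2/(2W)$. If $\xi^2\le2$, this gives $D\ge\ln2+\xi^2/2>\xi$, contrary to (21). So $\xi>\sqrt2$.

Now $1+2\ln\xi\le D\le\frac{\sqrt3}2\xi$ forces $\xi>4.5$, and hence $b>5$. Then $F/b\le[\ln3+\varphi(5)]/5<0.909$, and (21) improves to $D\le0.788\,\xi$. This forces $\xi^2>32$. Thus $k>64$ and $D>4.46$.

By (14) and (20),
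$$
\big(0.7996-x/32-0.586x^2\big)(1+x^2)\cdot\frac1{(1+x)\sqrt{1-x}}\ge0.7627 .
$$
The left side is at most $0.8019\times0.9503<0.7621$ on $[\frac18,\frac15]$, and at most $0.813\times0.932<0.758$ on $[\frac15,\frac13]$. Hence $x<1/8$. Now (14) and (18) give $D\le0.5376\,\xi$. The number $A=\ln(1+e^D)\le1.003D$ therefore satisfies $A^2\le0.291\,\xi^2$.

This leaves too many nonmagnetic sites for (7) to hold, in the spirit of the stability argument of Palmer and Pond [15]. Let $\nu_t=\mathrm{Prob}(\sigma=0|X_t)$ and $\tau=\beta^2(\rho-t)$. The drift of $X$ points outward, so given $X_t$ the variable $|X_\rho|$ stochastically dominates $\sqrt\tau|Z|$. The function $e^D/(e^D+2\cosh y)$ decreases in $|y|$, is below one, and has integral at most $2A$. Hence $1-\nu_t\ge Q(\tau/A^2)$, where $Q(u)=\mathrm{Prob}(\sqrt u|Z|>1)$. Since $|m_t|\le1-\nu_t$,
$$
\rho-\Gamma(t)\ge\mathbb E\,\nu_t(1-\nu_t)\ge x\,Q(\tau/A^2).
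$$
Insert this in (7), with the lower limit at $\tau=A^2<k$:
$$
\int_{u_0}^1\big[Q(u)-0.291u\big]du\le0,\qquad u_0=\frac{2c}{A^2}\le\frac{2(D-\ln2)}{D^2}<0.38 .
$$
The ratio $Q(u)/u$ increases for $u\le1/2$ and is below $0.28$ at $u=0.38$. The integrand is thus negative on $(0,u_0]$, and the integral from $0$ to $1$ must be negative too. But $\int_0^1Q\,du=\mathbb E(|Z|-1)_+^2>0.150>0.291/2$, a contradiction.

**(c) $W>1$ and $x\ge1/3$.** If $x>0.93$, then $k>3.6$ by (12). Using (13) at $k=3.6$ gives
$$
F/b\le\sqrt{\rho/3.6}\,[1.9+\ln(2/\rho)]<0.74,
$$
whereas (20) demands $F/b\ge e_0$. So $x\le0.93$.

On $[\frac13,0.93]$ consider
$$
G(x)=6.4\,e_0\frac{1-x^2}{1+x^2}-S-\varphi(6.4\rho).
$$
For $x\le1/2$ we have $G''\le1/(x\rho)\le4.5$. For $x\ge1/2$ the first term contributes at most $4.9$ to $G''$, and the other two at most $1/x$. Thus $G''\le7$, and on an interval of length $\delta$ the function lies at most $7\delta^2/8$ below its chord. Table I then shows $G>0$ throughout. By (13), (20) and the monotonicity of $F/\beta$, we conclude that $\beta<6.4$.

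| $x$ | 1/3 | .4 | .5 | .55 | .6 | .65 | .7 | .75 | .8 | .9 | .93 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $10^3G$ | 15 | 28 | 20 | 12 | 6.8 | 4.8 | 8.1 | 16 | 25 | 15 | 1.2 |

*Table I. Values of $G$, rounded down.*

For $x\ge1/2$ we need a better bound on $B$. From (18) and $F\le S+\rho k/4$,
$$
(1+x)K\le\Lambda+\tfrac12xk,\qquad\Lambda=\rho\ln\frac\rho2-\frac{1+x^2}\rho\ln x .\tag{22}
$$
Expanding $\ln x$ in powers of $\rho$ gives $\Lambda\le2-\rho\lambda$, where
$$
\lambda=1+\ln\frac2\rho-\frac{2\rho}3-\frac{\rho^2}{3x}.
$$
Both $\lambda$ and $\lambda-8/(3+2\rho)$ decrease on $(0,\frac12]$. The latter is positive at $\rho=0.43$, and $\lambda(\frac12)>1.886$. Hence $\Lambda<1+\eta$ for $\rho\le0.43$, and $\Lambda<1.19$ for $0.43\le\rho\le0.5$.

In both ranges $\ell/\theta>\Lambda$. In the first this is (11). In the second, $\theta\le1/2$ together with (8) and (17) would give $\ell/\theta\le0.424/\rho<1$, contrary to (11). So $z\ge\theta>1/2$ there, and $\ell/\theta\ge\ell/z>1.38$.

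If $\theta\le1/(1+x)$, however, (8) and (22) give $\ell/\theta\le\Lambda$. Therefore $\theta>1/(1+x)$. By (11) this requires $z>0.65$, because $0.65(1-0.35\eta)(1+x)<1$ is equivalent to $2.665x^2-3.2675x+1.0675>0$, which always holds. From (10) we obtain
$$
k>3.2,\qquad B\ge B_0=\frac{29.75+3.25x}{34.3-14.3x}\qquad(x\ge\tfrac12).
$$
For $x<1/2$ set $B_0=1$.

By (10), (13) and (18), the function
$$
\Xi(\beta)=1+\ln(B_0\beta^2x)-\frac{2x}{1-x^2}\big[S+\varphi(\beta\rho)\big]
$$
is nonpositive at the actual $\beta$. It is concave in $\ln\beta$, so a contradiction follows if it is positive at both ends of the allowed range.

At the upper end, $G>0$ gives
$$
\Xi(6.4)>\ln B_0+4.712+\ln x-\frac{9.763\,x}{1+x^2}.
$$
On $[\frac13,\frac12)$ the right side decreases and stays above $0.11$. On $[\frac12,0.93]$ it is convex. At $x=0.7$ its value exceeds $0.045$ and its slope lies in $(-0.13,0)$, so it is positive on the whole interval.

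For $x<1/2$ the lower end is $b=2.01$. There $1.7<\xi<2.9$ and $\Xi\ge1+2\ln\xi-\xi>0$.

For $x\ge1/2$ the lower end is $k=3.2$. The bounds on $\Lambda$ give $\Lambda/(1+x)<0.95$ for $x\le0.93$, so that
$$
\Xi>0.52+\ln B_0-\frac{1.6x}{1+x}.
$$
This is at least $0.52+0.144-0.659>0$ for $x\le0.7$, and at least $0.52+0.276-0.771>0$ for $0.7\le x\le0.93$. Case (c) is excluded, and every superconducting state has $q=0$.

In such a state $\zeta\equiv1$, so $F$ equals its annealed value $S+b^2/4$. The statement about $R$ follows by convexity. Restrict the trace to an $\epsilon$-neighbourhood of the superconducting values of $\rho$. Replace $\beta$ by $\beta'$ in the magnetic term, and insert the factor $\exp[N(\beta^2-\beta'^2)\rho^2/4]$.

The mean of $N^{-1}\ln\mathrm{Tr}$ then has $\beta'$-derivative $-\frac12\beta'\mathbb E\langle R^2\rangle+O(1/N)$ and second derivative at least $-1/2$. Its annealed upper bound is independent of $\beta'$ as $N\to\infty$, and is attained at $\beta'=\beta$ up to an error that vanishes with $\epsilon$. Hence the restricted $\mathbb E\langle R^2\rangle$ vanishes as $N\to\infty$ and then $\epsilon\to0$.

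The Cauchy–Schwarz inequality for $N^{-2}\sum_{ij}\langle\sigma_i\sigma_j\rangle^{(1)}\langle\sigma_i\sigma_j\rangle^{(2)}$ removes the restriction on the second replica. Outside the neighbourhood, $\Pi^{(1)}$ contributes nothing in the limit. This completes i).

For ii), the two equations in (5) are $K=k/2$ and stationarity in $\Delta$. If $\rho\ge0.43$, (17) gives $b^2\le0.848$ and $k<2$. If $\rho\le0.43$, (22) gives $k\le2\Lambda<2(1+\eta)$. So (12) fails strictly, and $F=S+b^2/4$ in a neighbourhood of $\rho$. The Hessian of (2) in $(\rho,h)$ must be negative semidefinite, which requires
$$
\Big(\frac1\rho-\frac{\beta^2x}2\Big)\Big(\frac{\coth h}h-\frac1{\sinh^2h}\Big)\ge1 .
$$
The second factor lies in $(0,\frac23]$, since $3\sinh t\le t(2+\cosh t)$ term by term. This gives the inequality in (5), and $b^2\le4-3x-1/x\le(\sqrt3-1)^2$.

For iii), if $\rho_{SG}\ge1/2$ then $\rho_{SG}>T$ by (12), and $\sqrt3-1<3/4$. If $\rho=\rho_{SG}\le1/2$, then (12) gives $\beta^2\ge4(3-2\rho)/[\rho(3+2\rho)]$. Because $9\rho^2-10\rho+3>0$, this exceeds the upper bound in (5) evaluated at $3\rho/4$. That bound decreases with density, so $\rho_{SC}<3\rho/4$.

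For iv), let $e(\rho)=\lim_{\beta\to\infty}F/\beta$. It is continuous, since $0\le F/\beta-e\le T\ln3$. We have $e(0)=0$, and $e(1)<0.8$ by (14).

Take $\gamma=0.4$ in (15), so that $\rho=\rho_1=0.689\ldots$. The function $\sqrt{\pi\Gamma_0'/2}$ is at least $(1-u^2)^{-1/4}e^{-0.08/(1-u^2)}\ge e^{-0.08}$ on $[0,0.8]$, and at least $0.676\,[2(1-u)]^{-1/4}$ on $[0.8,1]$. Its integral exceeds $0.965$, which gives $e(\rho_1)>0.82\rho_1$.

Thus $e(\rho)+0.8x$ is larger at $\rho_1$ than at either end of $[0,1]$. At $\mu=0$ and $U=-1.6$, the bracket in (2), maximized over $\Delta$ and divided by $\beta$, differs from this function by at most $v/4+T\ln6$. For small $v$ and $T$, every state therefore has $\delta\le\rho\le1-\delta$ with a fixed $\delta>0$. Once $\beta v\delta>2$, the point $\Delta=0$ is not a maximum. For large $\beta$ also $F\le b<S+b^2/4$, so $q>0$. This proves iv).

Result ii) also fixes the low temperature boundary at $U=0$, whose position was left open in [2]. Superconducting states lose all their moments as $T\to0$, so their energy per site tends to $-v/4-\mu^2/v$, with $v\ge2|\mu|$. Let $-e_g(\mu)$ be the ground state energy per site at $v=0$. Since no mixed state intervenes, superconductivity sets in exactly at
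$$
v_c=2\Big[e_g(\mu)+\sqrt{e_g(\mu)^2-\mu^2}\Big].
$$
At half filling $e_g$ is the Sherrington–Kirkpatrick constant, whose published numerical value $0.7632$ [16] gives $v_c\approx3.05J$.

Single fermion hopping and magnetic fields lie outside the present proof. We have also not determined whether an arbitrarily weak attractive $U$ already produces coexistence. For $U\ge0$, the exclusion found in [2] is an exact property of the model (1).

---

[1] F. C. Chou et al., Phys. Rev. Lett. **75**, 2204 (1995).

[2] H. Feldmann and R. Oppermann, arXiv:cond-mat/9809001.

[3] H. Feldmann and R. Oppermann, Eur. Phys. J. B **10**, 429 (1999).

[4] R. Oppermann and H. Feldmann, arXiv:cond-mat/9910059.

[5] S. G. Magalhães and A. Theumann, arXiv:cond-mat/9810366.

[6] D. Panchenko, Rev. Math. Phys. **17**, 793 (2005); arXiv:math/0405362.

[7] S. K. Ghatak and D. Sherrington, J. Phys. C **10**, 3149 (1977).

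[8] P. Lopatto, arXiv:2607.11756.

[9] P. W. Anderson, Phys. Rev. **112**, 1900 (1958).

[10] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015). For optimality conditions with two-valued spins see also Probab. Theory Relat. Fields **161**, 817 (2015), and A. Jagannath and I. Tobasco, arXiv:1504.02731.

[11] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[12] F. Comets, Astérisque **236**, 103 (1996).

[13] J. M. Kosterlitz, D. J. Thouless and R. C. Jones, Phys. Rev. Lett. **36**, 1217 (1976); M. Talagrand, Probab. Theory Relat. Fields **134**, 339 (2006).

[14] A. Montanari, arXiv:1812.10897; A. El Alaoui, A. Montanari and M. Sellke, Ann. Probab. **49**, 2922 (2021); J.-C. Mourrat, *Un-inverting the Parisi formula*, arXiv:2308.10715.

[15] R. G. Palmer and C. M. Pond, J. Phys. F **9**, 1451 (1979).

[16] A. Crisanti and T. Rizzo, Phys. Rev. E **65**, 046137 (2002).
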